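\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of low energy levels]{On the stability of low energy levels of magnetic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
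\subjclass[2020]{37J06, 37J30, 53D35}
\keywords{Magnetic flows, stable hypersurfaces, drift}

\begin{abstract}
We study the stability, in the sense of Hofer and Zehnder, of the energy levels of magnetic systems. We show that every closed symplectic manifold of dimension at least four carries a Riemannian metric for which no sufficiently low energy level of the magnetic flow is stable. This answers a question of Cieliebak, Frauenfelder and Paternain in the negative. We also construct, on every closed manifold of dimension at least three, an exact magnetic system whose stable levels are precisely those above the Ma\~n\'e critical value.
\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}

Let $M$ be a closed connected manifold of dimension at least two. By a \textit{magnetic system} on $M$ we mean a smooth Riemannian metric $g$ together with a closed two-form $\sigma$. A charged particle in the field $\sigma$ moves according to the Hamiltonian flow on $T^*M$ determined by
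$$H(q,p)=\tfrac12|p|^2,\qquad \omega=\diff p\wedge\diff q+\pi^*\sigma,$$
where $\pi:T^*M\to M$ is the foot-point map. We denote the generator of this flow by $X$, so that $\iota_X\omega=-\diff H$, and we set $\Sigma_k:=\{H=k\}$ for $k>0$. The dynamics on $\Sigma_k$ depends on $k$. An important threshold is the \textit{Ma\~n\'e critical value}
$$c(g,\sigma):=\inf_\theta\,\sup_{\tilde M}\tfrac12|\theta|^2\in[0,+\infty],$$
where $\theta$ ranges over the primitives of the lift of $\sigma$ to the universal cover $\tilde M$. Our subject is the following property of the levels below this threshold.

\begin{dfn}
The level $\Sigma_k$ is \textit{stable} if it carries a smooth one-form $\alpha$ with
$$\alpha(X)>0,\qquad \iota_X\diff\alpha=0.$$
Such a form, possibly defined only on an open part of the level, is called \textit{stabilizing}.
\end{dfn}

\begin{rmk}
\label{rmk:surfaces}
If $M$ is a surface and $\sigma$ is symplectic, then all low levels are stable. This is well known (see e.g.\ \cite{Benedetti}), and the argument is short. Write $\sigma=f\mu_g$, with $\mu_g$ the area form, and identify $\Sigma_k$ with the unit cotangent bundle. Then $\omega=r\,\diff\lambda+\pi^*\sigma$, where $r=\sqrt{2k}$ and $\lambda=p\,\diff q$. Since $[\sigma]$ spans $H^2(M;\R)$, the Levi-Civita connection form $\psi$ satisfies $\diff\psi=\pi^*(a\sigma+\diff\beta)$ for some $a\in\R$ and some one-form $\beta$. The form $\alpha=\psi-\pi^*\beta+ar\lambda$ has $\diff\alpha=a\omega$ and $|\alpha(X)|=|f|+O(r)$. Hence $\alpha$ or $-\alpha$ is stabilizing for small $k$.\qed
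\end{rmk}

Stability was introduced by Hofer and Zehnder \cite{HZ} as a weakening of the contact type condition. It turns results on closed orbits at almost every energy into results at a prescribed energy (see \cite{HZ,Abbondandolo}). By a theorem of Wadsley \cite{Wadsley}, it holds if and only if the orbits are geodesics of some metric on $\Sigma_k$. For magnetic systems such a weakening is really needed. Subcritical levels often fail to be of contact type when $\sigma$ is exact \cite{CMP,DMS}, and no level is of contact type when $\sigma$ is symplectic and $\dim M\geq4$.

Cieliebak, Frauenfelder and Paternain \cite{CFP} extended Rabinowitz Floer homology to tame stable levels, and proposed as a paradigm that the levels below $c(g,\sigma)$ are stable. They verified this in several homogeneous examples. In particular, they proved that all low levels are stable for left-invariant metrics and symplectic forms on compact quotients of Lie groups. The non-stable levels exhibited in their main results lie at or above the critical value. The introduction of \cite{CFP} ends with the following problem, described there as basic and wide open.

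\begin{qst}[\cite{CFP}]
\label{qst:CFP}
Is $\Sigma_k$ stable for all sufficiently small $k$, at least when $\sigma$ is symplectic?
\end{qst}

For symplectic $\sigma$, closed orbits on all low levels were obtained by other means by Ginzburg and G\"urel \cite{GG} and Usher \cite{Usher}; see also \cite{ABM} for recent work on this problem. It is also known that, among general hypersurfaces, stability is neither an open \cite{CFP2} nor a dense \cite{CG} condition. As far as we know, however, Question \ref{qst:CFP} has remained open. Our main result answers it in the negative.

\begin{thm}
\label{thm:main}
Let $\sigma$ be a closed two-form on $M$ with $\sigma\wedge\sigma\not\equiv0$. Then there exist a metric $g$ and $k_0>0$ such that $\Sigma_k$ is not stable for any $k\in(0,k_0)$. The metric $g$ can be obtained by modifying any given metric inside an arbitrarily small ball.
\end{thm}

Together with Remark \ref{rmk:surfaces}, this decides the question on every closed symplectic manifold: \textit{the low levels are stable for all metrics if and only if $\dim M=2$.}

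The starting point of the proof is an idea of Asselle and Lange \cite[Section 3]{AL}. At low energy a particle rotates quickly around a centre, which drifts slowly along the level sets of the field strength. A non-constant field therefore produces both short orbits and long drifting ones. Asselle and Lange join the two kinds by a path, and deduce that a non-constant field on a flat two-torus cannot be Zoll at low energy. Further rigidity results for Zoll systems at low energy are proved in \cite{AB,BBS}. We compare the same two kinds of orbits, but through their action instead of their length. The argument has three steps.

\begin{itemize}
\item We write down a metric on a Darboux ball in $\R^4$ for which the drift can be integrated exactly on an invariant submanifold of each low level. This submanifold is a connected union of tori. It contains short orbits of positive action and drifting orbits of negative action; see Section \ref{section:4}.
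\item Actions of both signs obstruct the contact type condition, as in McDuff's criterion \cite{McDuff}, but they do not obstruct stability. In Section \ref{section:2} we show that a stabilizing form is strongly constrained along the tori, provided that the Floquet multipliers normal to the submanifold vary enough on the resonant ones. In our example this forces the periods of the form to be proportional to the actions, which is impossible.
\item In Section \ref{section:3} we produce the required variation of the multipliers, at all low energies at once, without changing the motion on the tori.
\end{itemize}

The second step combines Poincar\'e's obstruction to first integrals \cite{Poincare} with the fact that the eigenvalues of $\diff\alpha$ relative to $\omega$ are constant along orbits. The latter is a basic tool of Cieliebak and Volkov in dimension three \cite{CV}.

Our metrics are not compatible with $\sigma$, and the invariant submanifold need not survive a perturbation of the metric. This leaves the following

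\begin{qst}
Let $\sigma$ be symplectic and $\dim M\geq4$. Can all low levels be non-stable if $(g,\sigma)$ is almost K\"ahler? Are they non-stable for a generic metric?
\end{qst}

Finally, in Section \ref{section:5} we use the same method to show that the paradigm of \cite{CFP} can fail on the whole subcritical range, already in dimension three.

\begin{thm}
\label{thm:main2}
If $\dim M\geq3$, then there is a magnetic system $(g,\sigma)$ on $M$, with $\sigma$ exact and $c(g,\sigma)=\frac12$, such that $\Sigma_k$ is stable if and only if $k>\frac12$.
\end{thm}

%%%%%%%%%%%
\section{Stabilizing forms along resonant tori}
\label{section:2}

In this section we derive a constraint on stabilizing forms along an integrable subsystem. Let $H$ be a Hamiltonian, with vector field $X$, on a symplectic manifold of dimension $2n+2$, where $n\geq2$. Let $N$ be an invariant symplectic submanifold of codimension two, with a symplectic trivialization $TN^\omega\cong N\times\R^2$ of its symplectic normal bundle. The linearized flow preserves the splitting $TN\oplus\R^2$, and $\diff H$ vanishes on the second summand.

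Suppose that an open subset of $N$ has action-angle coordinates $(y,\varphi)$, with $y\in\R^n$ and $\varphi\in\T^n=\R^n/2\pi\Z^n$, in which
$$\omega|_N=\sum_j\diff y_j\wedge\diff\varphi_j,\qquad H|_N=h(y),\qquad \nu:=\nabla h\neq0.$$
We identify $Z\in\R^n$ with the vector field $\sum_jZ_j\partial_{\varphi_j}$. Thus $X=\nu(y)$ on the torus $\TT_y:=\{y\}\times\T^n$. This torus is \textit{resonant} if $\nu(y)$ is a multiple of an integer vector. In that case all its orbits are closed, with a common minimal period. For $x\in\TT_y$ we then denote by $P(x)\in\mathrm{SL}(2,\R)$ the normal part of the linearized flow over one period, starting at $x$, and we set
$$F:\TT_y\to\R,\qquad F(x):=\tr P(x).$$
The function $F$ is constant along orbits.

\begin{dfn}
A resonant torus $\TT_y$ is \textit{asymmetric} if, for every $Z\in\R^n\setminus\R\nu(y)$, the derivative $ZF$ does not vanish identically on $\TT_y$.
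\end{dfn}

Fix $k$, put $\Sigma:=\{H=k\}$, let $\Delta$ be a connected open subset of $\{h=k\}$, and put $L:=\Delta\times\T^n\subset\Sigma$. For a one-form $\alpha$ defined along $L$ we introduce the \textit{period map}
\begin{equation}
\label{periodmap}
A:\Delta\to\R^n,\qquad A_j(y):=\frac1{(2\pi)^n}\int_{\TT_y}\alpha(\partial_{\varphi_j})\,\diff\varphi .
\end{equation}

\begin{prop}
\label{prop:rigid}
Suppose that the $y\in\Delta$ for which $\TT_y$ is resonant and asymmetric are dense, and so are those for which $\TT_y$ has dense orbits. Let $\alpha$ be a stabilizing form on a neighborhood of $L$ in $\Sigma$. Then $S_y:=\diff_yA$ maps $T_y\Delta=\nu(y)^\perp$ to itself, we have
\begin{equation}
\label{pfaffian}
(\diff\alpha-t\omega)^{n-1}|_L=\det(S-t)\,\omega^{n-1}|_L,\qquad\forall t\in\R,
\end{equation}
and the polynomial $\det(S_y-t)$ does not depend on $y\in\Delta$.
\end{prop}

The proof rests on the following version of Poincar\'e's argument.

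\begin{lem}
\label{lem:poincare}
Let $G$ be a smooth first integral on a neighborhood of $L$ in $\Sigma$ such that $G|_L$ depends only on $y$. Then $\diff(G|_L)$ vanishes along every asymmetric resonant torus in $L$.
\end{lem}

\begin{proof}
Let $\TT_y$ be such a torus. Choose $Z\in\R^n$ with $\diff(G|_L)=\langle Z,\diff y\rangle|_L$ along $\TT_y$. We have to show that $Z\in\R\nu(y)$, and for this it suffices to prove that $ZF\equiv0$.

Let $x\in\TT_y$ satisfy $F(x)\neq2$. Let $\Pi\subset\Sigma$ be a small transversal at $x$, and let $R$ be the return map of the closed orbit through $x$. The differential $\diff_xR$ preserves the $\omega$-orthogonal splitting
\begin{equation}
\label{splitting}
T_x\Pi\cong T_x\Sigma/\R X=(T_xL/\R X)\oplus\R^2 .
\end{equation}
On the first summand it is a shear, so $(\diff_xR-\Id)^2=0$ there. On the second it equals $P(x)$, and $P(x)-\Id$ is invertible. Since $G\circ R=G$, it follows that $\diff_xG$ vanishes on $\R^2$. Hence the Hamiltonian vector field of $G|_\Pi$ equals $Z$ at $x$, modulo $X$.

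The local flow of this vector field commutes with $R$. It therefore moves $x$ along a curve of fixed points of $R$ with conjugate differentials. In a chart of $\Pi$ the function $\tr\diff R$ is smooth, and we conclude that its derivative at $x$ in the direction $Z$ vanishes. This direction is tangent to $\Pi\cap\TT_y$, where $\tr\diff R=2n-2+F$. Thus $ZF(x)=0$.

We have shown that $ZF=0$ on $\{F\neq2\}$. The same holds trivially on the interior of $\{F=2\}$, and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
The tori with dense orbits are dense, so every continuous first integral on $L$ depends only on $y$. The form $\diff\alpha$ is invariant under the flow, and $X$ commutes with the fields $\partial_{\varphi_j}$. Thus $\diff\alpha(\partial_{\varphi_i},\partial_{\varphi_j})$ is constant on each torus, and it vanishes because $\diff\alpha$ is exact.

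Let $Y$ be a vector field on $\Delta$, regarded as a vector field on $L$. Since $[X,Y]$ is tangent to the tori, $\diff\alpha(Y,\partial_{\varphi_j})$ is also a first integral. It therefore equals its mean over the torus, which is $\diff A_j(Y)$. Hence
$$\diff\alpha(Y,Z)=\langle SY,Z\rangle,\qquad\omega(Y,Z)=\langle Y,Z\rangle,\qquad\forall Z\in\R^n.$$
Taking $Z=\nu$ shows that $SY\in\nu^\perp$. In $TL/\R X$ the tangent space of the torus has half the dimension and is isotropic for $\diff\alpha-t\omega$. It is paired with $T\Delta$ by $\langle(S-t)Y,Z\rangle$. This proves \eqref{pfaffian}.

On $\Sigma$, the $2n$-forms $(\diff\alpha-t\omega)^n$ and $\omega^n$ are invariant and annihilated by $X$. Therefore
$$(\diff\alpha-t\omega)^n=\chi(t)\,\omega^n,$$
where $\chi$ is a polynomial of degree $n$ whose coefficients are smooth first integrals. By Lemma \ref{lem:poincare} and the density of the asymmetric tori, these coefficients are constant on $L$.

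An asymmetric torus $\TT_y$ contains a point $x$ with $F(x)\neq2$. At such a point the splitting \eqref{splitting} is also $\diff\alpha$-orthogonal. Indeed, every vector of $\R^2$ has the form $(\diff_xR^{-1}-\Id)^2e'$, and for $e$ in the first summand
$$\diff\alpha\big(e,(\diff_xR^{-1}-\Id)^2e'\big)=\diff\alpha\big((\diff_xR-\Id)^2e,e'\big)=0.$$
By \eqref{pfaffian}, the polynomial $\det(S_y-t)$ thus divides $\chi(t)$. A fixed polynomial has only finitely many divisors with a given leading coefficient. So the continuous map $y\mapsto\det(S_y-t)$ takes finitely many values on a dense subset of the connected set $\Delta$, and is constant.
\end{proof}

%%%%%%%%%%%
\section{Generic asymmetry of resonant tori}
\label{section:3}

The goal of this section is to make a whole one-parameter family of resonant tori asymmetric. In the applications the parameter is the energy.

Let $\DD$ be a compact manifold, possibly with boundary, and let $\pi:N\to\DD$ be smooth. Denote by $\BB$ the set of positive smooth functions on $\DD$. It is a Baire space in the $C^\infty$-topology. We consider Hamiltonians $H_b$, $b\in\BB$, which all leave $N$ invariant and have the same restriction to $N$. We assume that the normal part of the linearized flow along an orbit $t\mapsto x_t$ in $N$ is given by
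\begin{equation}
\label{normal}
\dot W=\big(\Lambda(x_t)+b(\pi(x_t))\,E(x_t)\big)W,\qquad W\in\R^2,
\end{equation}
where the smooth traceless matrices $\Lambda$ and $E$ do not depend on $b$. A point $x$ of a resonant torus $\TT$ is called \textit{simple} if the set $\TT\cap\pi^{-1}(\pi(x))$ is finite and meets the orbit of $x$ only in $x$.

\begin{prop}
\label{prop:generic}
Let $\TT_\tau$, $\tau\in[0,1]$, be a smooth family of resonant tori. Suppose that on each of them:
\begin{enumerate}
\item[(i)] $E$ is nilpotent and nowhere zero, and no non-zero solution of \eqref{normal} satisfies $W(t)\in\ker E(x_t)$ for all $t$;
\item[(ii)] the simple points are dense.
\end{enumerate}
Then the set of $b\in\BB$ for which all the tori $\TT_\tau$ are asymmetric is open and dense.
\end{prop}

We first isolate the transversality argument, which is standard.

\begin{lem}
\label{lem:sard}
Let $\Gamma$ be a compact manifold, possibly with boundary, and let $\OO\subset\BB$ be open. Let $\Phi:\OO\times\Gamma\times\T^n\to\R^l$ be continuous, and smooth when the first variable is restricted to a finite-dimensional affine subspace. Suppose that, whenever $\Phi(b,\gamma,\cdot)\equiv0$, the variations
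$$\partial_b\Phi(b,\gamma,\cdot)[\beta],\qquad\beta\in C^\infty(\DD),$$
form an infinite-dimensional space. Then the set of $b\in\OO$ with $\Phi(b,\gamma,\cdot)\not\equiv0$ for all $\gamma\in\Gamma$ is open and dense in $\OO$.
\end{lem}

\begin{proof}
Openness follows from the compactness of $\Gamma$. Fix $b\in\OO$, let $d=\dim\Gamma$, and let $\Gamma_0$ be the compact set of those $\gamma$ for which $\Phi(b,\gamma,\cdot)\equiv0$. For each $\gamma\in\Gamma_0$ we can choose $d+1$ evaluations of components of $\Phi$ at points of $\T^n$ whose derivatives with respect to $b$ are linearly independent.

By compactness we find a finite-dimensional space $\mathcal E\subset C^\infty(\DD)$, a ball $\mathcal E'\subset\mathcal E$ about the origin, and finitely many open sets $\Gamma_i$ covering $\Gamma_0$ with the following property. For each $i$, suitable $d+1$ evaluations of $\Phi(b+\beta,\gamma,\cdot)$ define a map $\mathcal E'\times\Gamma_i\to\R^{d+1}$ whose derivative in $\beta$ is surjective. Its zero set is a manifold of dimension $\dim\mathcal E-1$, and so projects to a null set in $\mathcal E'$. For small $\beta$ we also have $\Phi(b+\beta,\gamma,\cdot)\not\equiv0$ for all $\gamma\notin\bigcup_i\Gamma_i$. Hence $b+\beta$ has the required property for almost every small $\beta\in\mathcal E'$.
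\end{proof}

We shall check the hypothesis of the lemma through the following remark. \textit{A vector space of continuous functions on $\T^n$ which contains non-zero elements with support of arbitrarily small measure is infinite-dimensional.} Indeed, on the unit sphere of a finite-dimensional space the measure of $\{f\neq0\}$ is positive and lower semicontinuous, hence bounded away from zero.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
We identify the tori with $\T^n$ by angle coordinates depending smoothly on $\tau$. The rational line $\R\nu$ is then independent of $\tau$. Let $T$ be the period on $\TT_\tau$, and let $\Psi_x(t)$ be the fundamental solution of \eqref{normal} along the orbit starting at $x$. The variations of $P$ and $F$ in the direction $\beta$ are
\begin{align*}
\delta P(x)&=P(x)\int_0^T\beta(\pi(x_t))\,\Psi_x(t)^{-1}E(x_t)\Psi_x(t)\,\diff t,\\
\delta F(x)&=\int_0^T\beta(\pi(x_t))\,\kappa(x_t)\,\diff t,\qquad\kappa:=\tr(PE).
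\end{align*}
Here we used $P(x_t)=\Psi_x(t)P(x)\Psi_x(t)^{-1}$.

By a \textit{bump} at a simple point $x$ we mean a function $\beta\geq0$ which is positive at $\pi(x)$ and supported very near $\pi(x)$. For a bump, $\beta(\pi(x_t))$ vanishes unless $t$ is close to $0$ modulo $T$. Moreover, $\delta P$ and $\delta F$ are supported in an arbitrarily thin neighborhood of finitely many closed orbits.

We first apply Lemma \ref{lem:sard} with $\Gamma=[0,1]$ and with $\Phi$ the traceless part of $P$. If $\Phi$ vanishes on $\TT_\tau$, then $P=\pm\Id$ there. For a bump at $x$, the matrix $\Psi_x(t)^{-1}E(x_t)\Psi_x(t)$ is then close to $E(x)\neq0$ wherever $\beta(\pi(x_t))\neq0$. So $\delta P(x)$ is traceless and non-zero. By the remark above, the lemma applies. We obtain an open and dense set $\OO\subset\BB$ such that, for $b\in\OO$, each $\TT_\tau$ contains a point where $P\neq\pm\Id$.

We claim that $\kappa\not\equiv0$ on each $\TT_\tau$ if $b\in\OO$. Since $E$ is nilpotent of rank one, $\kappa(x)=0$ means that $P(x)$ preserves the line $\ker E(x)$. If $\kappa\equiv0$, then all the lines $\Psi_x(t)^{-1}\ker E(x_t)$ are eigenlines of $P(x)$. They vary continuously with $t$, and by (i) they are not all equal. This forces $P(x)=\pm\Id$ for every $x\in\TT_\tau$, a contradiction.

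Now let $C$ be the unit sphere of $\nu^\perp$. We apply Lemma \ref{lem:sard} on $\OO$, with $\Gamma=[0,1]\times C$ and with $\Phi(b,(\tau,Z),\cdot)$ equal to $ZF$ on $\TT_\tau$. By (ii) there is a simple point $x\in\TT_\tau$ with $\kappa(x)\neq0$, and a bump at $x$ gives $\delta F(x)\neq0$. Regarded as a function on the torus $\T^n/\R\nu$, the variation $\delta F$ is supported in finitely many small disjoint balls. It is therefore not invariant under the linear flow of $Z$. Thus $Z\,\delta F\not\equiv0$, and this function has support of arbitrarily small measure. The lemma applies again and yields the assertion.
\end{proof}

%%%%%%%%%%%
\section{Non-stability for small values of the energy}
\label{section:4}

In this section we prove Theorem \ref{thm:main}. We write $\langle\cdot,\cdot\rangle$ for the Euclidean product on $\C=\R^2$, and $\Omega(z):=\diff z_1\wedge\diff z_2$ for a complex coordinate $z=z_1+iz_2$. On the ball
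$$\DD:=\big\{(q,w)\in\C^2\ \big|\ |q|^2+|w|^2\leq\tfrac32\big\}$$
we consider the form $\sigma_0:=\Omega(q)+\Omega(w)$. Let $p,p'\in\C$ be the momenta dual to $q,w$. For $b\in\BB$ the function
\begin{equation}
\label{model}
H_b:=\tfrac12\Big(|p|^2+\big(1-\tfrac12|q|^2\big)|p'|^2+b(q,w)\langle w,p'\rangle^2\Big)
\end{equation}
is the kinetic energy of a Riemannian metric $g_b$ on $\DD$. Along $\{w=0\}$ the strength of the field in the $w$-plane is $1-\frac12|q|^2$. A particle rotating in this plane will therefore drift along the circles $|q|=\mathrm{const}$.

\begin{prop}
\label{prop:model}
There exist $b\in\BB$ and $k_0>0$ such that, for every $k\in(0,k_0)$, the level $\{H_b=k\}$ of $(g_b,\sigma_0)$ over the interior of $\DD$ has no stabilizing form.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the open set where the rank of $\sigma$ is maximal, this rank is at least four. By Darboux's theorem for closed forms of constant rank, followed by a dilation, any ball in this set contains a coordinate domain $\DD\times\DD'$ on which $\sigma=\epsilon(\sigma_0+\sigma')$. Here $\epsilon>0$, and $\sigma'$ is a constant form on a ball $\DD'\subset\R^{\dim M-4}$ about the origin. A dilation of the fibers identifies the levels of $(g,\sigma)$ with those of $(g,\sigma/\epsilon)$, up to constant factors in $\omega$ and $k$. So we may assume $\epsilon=1$.

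With a cut-off function we modify the given metric inside the ball, so that on $\DD\times\DD'$ it becomes the product of $g_b$ with the Euclidean metric. The states which are at rest at the origin in the second factor form an invariant submanifold, on which we recover the system $(g_b,\sigma_0)$. A stabilizing form on $\Sigma_k$ would restrict to a stabilizing form on $\{H_b=k\}$. By Proposition \ref{prop:model} there is none for $k<k_0$.
\end{proof}

To prove the proposition we pass to the classical guiding centre coordinates
$$v:=ip,\qquad Q:=q-v,\qquad u:=ip',\qquad W:=w-u.$$
In these coordinates $\omega=\Omega(Q)-\Omega(v)+\Omega(W)-\Omega(u)$ and
$$H_b=\tfrac12\Big(|v|^2+\big(1-\tfrac12|Q+v|^2\big)|u|^2+b(q,w)\langle W,iu\rangle^2\Big).$$
The first two terms do not involve $W$, and the last one is $O(|W|^2)$. Hence $N:=\{W=0\}$ is an invariant symplectic submanifold, and the flow on $N$ does not depend on $b$. On $N$ we have $w=u$. The equation for $w$ and the normal part of the linearized flow are
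\begin{equation}
\label{normalmodel}
\dot w=-i\big(1-\tfrac12|q|^2\big)w,\qquad \dot W=-b(q,w)\langle W,iw\rangle\,w .
\end{equation}
We now integrate the flow on $N$. Put $I:=\frac12|u|^2$ and, for $I<\frac14$,
$$s(I):=\tfrac12\big(1-\sqrt{1-4I}\big).$$

\begin{lem}
\label{lem:coordinates}
On $N\cap\{I<\frac14\}$ there are smooth complex coordinates $(\eta,\zeta,\xi)$ such that
$$\omega|_N=\Omega(\xi)-\Omega(\zeta)-\Omega(\eta),\qquad|\eta|=|u|,\qquad q=(1-4I)^{-1/4}(\xi+\zeta).$$
Moreover, setting $J:=\frac12|\zeta|^2$ and $K:=\frac12|\xi|^2$, we have
\begin{equation}
\label{h}
H_b|_N=h(I,J,K):=I+J-s(I)(J+K).
\end{equation}
\end{lem}

\begin{proof}
Let $\delta(I):=-\frac14\log(1-4I)$. We define $(\eta,\zeta,\xi)$ by
$$Q=\xi\cosh\delta+\zeta\sinh\delta,\qquad v=\xi\sinh\delta+\zeta\cosh\delta,\qquad u=e^{-i\delta'(I)m}\,\eta,$$
where $m:=\Im(\bar\xi\zeta)=\Im(\bar Qv)$. From $\Omega(z)=\frac12\diff\Im(\bar z\,\diff z)$ we get
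$$\Omega(Q)-\Omega(v)=\Omega(\xi)-\Omega(\zeta)+\diff m\wedge\diff\delta,\qquad\Omega(u)=\Omega(\eta)+\diff m\wedge\diff\delta .$$
This gives the formula for $\omega|_N$. Next, $q=Q+v=e^\delta(\xi+\zeta)$ and $Ie^{2\delta}=\sinh\delta\cosh\delta$. The mixed terms in $|v|^2-I|q|^2$ therefore cancel, and
$$|v|^2-I|q|^2=e^{-\delta}\cosh\delta\,|\zeta|^2-e^{-\delta}\sinh\delta\,|\xi|^2=(1-s)|\zeta|^2-s|\xi|^2 .$$
Since $H_b|_N=I+\frac12(|v|^2-I|q|^2)$, we obtain \eqref{h}.
\end{proof}

Thus $y=(I,J,K)$ and $\varphi=(-\arg\eta,-\arg\zeta,\arg\xi)$ are action-angle coordinates where $IJK\neq0$. The frequency vector is
$$\nu=\big(1-s'(I)(J+K),\ 1-s(I),\ -s(I)\big).$$
The first two angles describe the fast rotations, and the third one describes the drift. The fields $\partial_{\varphi_j}$ generate a smooth torus action also where some action $y_j$ vanishes, and there $\partial_{\varphi_j}=0$. We keep the notation $\TT_y$ for all orbits of this action. Set
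$$\Delta_k:=\big\{y\ \big|\ h(y)=k,\quad 0\leq I<\tfrac1{100},\quad J\geq0,\quad0\leq K<\tfrac23\big\},$$
and let $\Delta_k^\circ\subset\Delta_k$ be the part where $I,J,K>0$.

We have $h=(I-sK)+(1-s)J$, and $\partial_I(I-sK)>\frac14$ in this range. Hence $I\leq4k$ and $J\leq2k$ on $\Delta_k$. On the corresponding tori we thus have $|q|^2+|w|^2\leq\frac43+O(\sqrt k)$. We fix $k_0\in(0,\frac1{400})$ so small that all these tori lie over the interior of $\DD$ when $k<k_0$. For such $k$ we record three facts.

\begin{enumerate}
\item[(a)] The set $\Delta_k$ is a graph over the region $\{I\geq0,\ 0\leq K<\frac23,\ I-s(I)K\leq k\}$ of the $(I,K)$-plane, with $I<\frac1{100}$, and $\Delta_k^\circ$ is connected. Each slice $\{I=\mathrm{const}\}$ of $\Delta_k$ is a segment with direction $(0,s,1-s)$. It has an endpoint on $\{K=0\}$ if $I\leq k$, and on $\{J=0\}$ if $I\geq k$.
\item[(b)] Every straight segment in $\Delta_k^\circ$ lies in a slice. Otherwise the identity $s(I)=(I+J-k)/(J+K)$ would make $s$ a rational function of $I$ on an interval.
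\item[(c)] The functions $I$ and $J+K$ are coordinates on $\Delta_k^\circ$. The ratio $\nu_3/\nu_2$ determines $I$, and then $\nu_1/\nu_2$ determines $J+K$. So $y\mapsto\R\nu(y)$ is an open map from $\Delta_k^\circ$ to the projective plane. In particular, both the resonant tori and the tori with dense orbits are dense.
\end{enumerate}

\begin{lem}
\label{lem:choice}
There is $b\in\BB$ such that, for all $k<k_0$, every resonant torus $\TT_y$ with $y\in\Delta_k^\circ$ and $J\neq K$ is asymmetric.
\end{lem}

\begin{proof}
By (c), the points $y$ in question lie on countably many lines $\{I=\mathrm{const},\ J+K=\mathrm{const}\}$, and they form an open subset of each line. They are thus a union of countably many compact segments. By Baire's theorem it suffices to check the hypotheses of Proposition \ref{prop:generic} on each segment, with $\pi=(q,w)$.

By \eqref{normalmodel} we have $\Lambda=0$ and $EW=-\langle W,iw\rangle w$. This matrix is nilpotent with kernel $\R w$. A solution which stays in this kernel is constant, while the line $\R w$ rotates. This proves (i).

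As for (ii), note that $q\neq0$ on $\TT_y$ because $J\neq K$. The value of $q$ determines the pair $(\xi,\zeta)$ up to the reflection in the line $\R q$, and then $w$ determines $\eta$. So each $x\in\TT_y$ shares its projection with at most one other point $x'$. Put
$$\psi:=\arg\zeta-\arg\xi,\qquad\gamma(\psi):=\arg\big(1+\sqrt{J/K}\,e^{i\psi}\big).$$
Passing from $x$ to $x'$ changes $(\varphi_3,\psi)$ by $(2\gamma(\psi),-2\psi)$. Since the torus is resonant, there is $(j,j')\in\Z^2\setminus\{0\}$ such that $j\varphi_3+j'\psi$ is constant along orbits. Hence $x'$ can lie on the orbit of $x$ only if $j\gamma(\psi)-j'\psi\in\pi\Z$. The function $\gamma'$ is analytic, and it is not constant because $J\neq K$. So this happens for only finitely many $\psi$, and (ii) follows.
\end{proof}

From now on we fix such a $b$ and some $k\in(0,k_0)$. We suppose that $\alpha$ is a stabilizing form on $\{H_b=k\}$. Averaging $\alpha(\partial_{\varphi_j})$ over the torus action extends the period map \eqref{periodmap} continuously to $\Delta_k$, and
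\begin{equation}
\label{faces}
A_j=0\qquad\text{on }\Delta_k\cap\{y_j=0\}.
\end{equation}

\begin{lem}
\label{lem:proportional}
There is $a\in\R$ such that $A(y)=ay$ for all $y\in\Delta_k$.
\end{lem}

\begin{proof}
The set $\{J=K\}$ is nowhere dense in $\Delta_k^\circ$. By (c) and Lemma \ref{lem:choice}, Proposition \ref{prop:rigid} therefore applies to $\Delta_k^\circ$. It shows that $\sum_j\nu_j\,\diff A_j=0$ and that $S=\diff A$ has a constant characteristic polynomial. Differentiating the former identity gives $\sum_j\diff\nu_j\wedge\diff A_j=0$. This means that $S$ is self-adjoint with respect to the restriction to $T\Delta_k^\circ$ of
$$\mathrm{Hess}\,h=-s''(I)(J+K)\,\diff I^2-2s'(I)\,\diff I\,\diff(J+K).$$
This restriction is non-degenerate, and the vector $Y_0:=(0,s,1-s)$ is null for it.

We first look at the edge $\{I=0,\ K>0\}$. Near it, $A$ is a smooth function of $(\eta,K)$ which is invariant under rotations of $\eta$. It is thus a smooth function of $(I,K)$ up to the edge \cite{Whitney}, and the properties just listed persist there. By \eqref{faces} we have $\diff I(SY_0)=\diff A_1(Y_0)=0$ on the edge. So at a point of the edge $SY_0=aY_0$ for some $a\in\R$. By self-adjointness, the image of $S-a$ is orthogonal to the null vector $Y_0$, and hence lies in $\R Y_0$. Thus $(S-a)^2=0$ at this point. As the characteristic polynomial is constant, $(S-a)^2=0$ on all of $\Delta_k^\circ$.

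Put $B(y):=A(y)-ay$. Near a point of $\Delta_k^\circ$ where $\diff B=S-a$ is non-zero, $\diff B$ has rank one and its kernel equals its image. By the constant rank theorem, $B$ is there the composition of a real-valued submersion with a regular curve in $\R^3$. The image of $\diff B$ is therefore a constant line along each level curve of $B$. This line is also the tangent line of the level curve. So the level curves are straight, and by (b) they lie in slices. It follows that
$$\diff B(Y_0)=0\qquad\text{and}\qquad\operatorname{im}\diff B\subset\R Y_0$$
everywhere on $\Delta_k^\circ$, these relations being trivial where $\diff B=0$.

Since the slices are connected, $B$ is a function of $I$ alone, and $B'(I)=\ell(I)\,(0,s,1-s)$ for some function $\ell$. By (a) and \eqref{faces}, we have $B_3(I)=0$ for $I\leq k$ and $B_2(I)=0$ for $I\geq k$. As $0<s<1$ for $I>0$, this gives $\ell\equiv0$. So $B$ is constant, and it vanishes because $B_1(0)=B_2(k)=B_3(k)=0$.
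\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Suppose that a stabilizing form $\alpha$ exists, with $b$ and $k$ as above. By Lemma \ref{lem:proportional}, the mean of the positive function $\alpha(X)$ over $\TT_y$ is
$$\langle\nu(y),A(y)\rangle=a\,\langle\nu(y),y\rangle=a\big(k-Is'(I)(J+K)\big).$$
The factor $\langle\nu(y),y\rangle$ is the action per unit time. On the short orbits, where $I=0$, it equals $k$. Therefore $a>0$.

Now take the drifting orbits with $J=0$ and $K=\frac35$. On them $k=I-sK$ and $I>0$. Since $s(I)\geq I$ and $s'(I)\geq1$, we get
$$\langle\nu(y),y\rangle=I-K\big(s(I)+Is'(I)\big)\leq I(1-2K)<0.$$
Therefore $a<0$, a contradiction.
\end{proof}

%%%%%%%%%%%
\section{Non-stability up to the Ma\~n\'e critical value}
\label{section:5}

We finish with the proof of Theorem \ref{thm:main2}. The integrable subsystem is now the unit sphere $S^2\subset\R^3$ in a uniform vertical field, which is also studied in \cite{LM}. Let $\rho$ be the distance from the vertical axis, let $\phi$ be the longitude, and set $\theta_0:=\rho^2\diff\phi$. The symplectic form on $N:=T^*S^2$ is $\diff\lambda$, where $\lambda:=p\,\diff q+\pi^*\theta_0$. The function
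$$m:=p(\partial_\phi)+\rho^2$$
is a first integral. We write $r:=\sqrt{2k}$, and denote by $L_k\cong\R\mathrm P^3$ the level of energy $k$ in $N$.

The field $\diff\theta_0$ vanishes exactly on the equator. The equator, traversed in either direction, thus gives two closed orbits $\gamma_\pm\subset L_k$, and
\begin{equation}
\label{equators}
\int_{\gamma_\pm}\lambda=2\pi(r\pm1).
\end{equation}

\begin{lem}
\label{lem:sphere}
There are countably many smooth families of resonant tori in $N$, each parametrized by $[0,1]$, whose union meets $L_k$ in a dense set for every $k\in(0,\frac12]$. For such $k$, the union of the tori with dense orbits is also dense in $L_k$.
\end{lem}

\begin{proof}
On $L_k$ we have $m=\rho^2+r\rho\cos\psi$, where $\psi$ is the angle between the velocity and the parallels. For $r\leq1$ the critical set of $m|_{L_k}$ consists of the orbits $\gamma_\pm$, with $m=1\pm r$, and of two orbits along the parallels $\rho=r/2$, with $m=-r^2/4$. The regular tori form three families. There is one over each hemisphere for $-r^2/4<m<1-r$, and one crossing the equator for $1-r<m<1+r$. A torus projects onto a component of $\{|m-\rho^2|\leq r\rho\}$, so each family accumulates on $\gamma_-$ as $m\to1-r$.

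On a regular torus the motion is periodic modulo rotations about the axis. Let $\Theta(k,m)$ be the angle of rotation over one period. It is real-analytic on each family. The torus is resonant if $\Theta\in\pi\Q$, and has dense orbits otherwise. As $m\to1-r$, an orbit spends an unbounded part of each period near $\gamma_-$, where $\dot\phi$ is close to $-r$, and a bounded time elsewhere. So $|\Theta|\to\infty$, and for each $k$ the zeros of $\partial_m\Theta(k,\cdot)$ are isolated.

Consequently the tori with dense orbits are dense in $L_k$, and so are the resonant tori with $\partial_m\Theta\neq0$. By the implicit function theorem, the latter are covered, as $k$ varies, by countably many compact arcs on which $\Theta$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
On $S^2\times\R$, with points $(q,z)$, we consider the field $\diff\theta_0$ and the Hamiltonians
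$$H_b:=\tfrac12\Big(\big(1-z^2b(q)\big)|p|^2+p_z^2\Big),$$
where $b$ is a positive function on $\DD:=S^2$. Near $\{z=0\}$, the function $H_b$ is the kinetic energy of a metric $g_b$. The submanifold $N=\{z=p_z=0\}$ is invariant and carries the system above. The normal part of the linearized flow is
$$\dot z=p_z,\qquad\dot p_z=b(q)|p|^2z .$$
Hypothesis (i) of Proposition \ref{prop:generic} holds, because $\ker E=\{z=0\}$. An orbit on a resonant regular torus projects to a closed analytic immersed curve. This curve cannot retrace an arc backwards, since the field would then vanish along that arc. It therefore has finitely many multiple points. Away from the poles, the projection of the torus to $S^2$ is at most two-to-one. So (ii) holds as well. By Baire's theorem we can fix $b$ such that all the resonant tori in Lemma \ref{lem:sphere} are asymmetric.

Now embed a two-sphere in a chart of $M$, with a tubular neighborhood of the form $S^2\times(-\epsilon,\epsilon)\times\DD'$. Here $\DD'$ is a ball of dimension $\dim M-3$, and $\epsilon^2\max b<1$. Let $g$ be a metric on $M$ which, on this neighborhood, is the product of $g_b$ with the Euclidean metric. Multiply $\theta_0$ by a cut-off function with values in $[0,1]$ which is supported in the neighborhood and equals one near the sphere. Call the resulting form $\theta$, and put $\sigma:=\diff\theta$.

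We have $|\theta|\leq1$ on $M$. On the other hand, the equator is a contractible loop of length $2\pi$ with $\int\theta=2\pi$. Hence $c(g,\sigma)=\frac12$. For $k>\frac12$, the primitive $p\,\diff q+\pi^*\theta$ of $\omega$ takes on $X$ a value at least $r^2-r>0$, and so stabilizes $\Sigma_k$.

Let $k\leq\frac12$, and suppose that $\alpha$ is a stabilizing form on $\Sigma_k$. As in the proof of Theorem \ref{thm:main}, it restricts to a stabilizing form on a neighborhood of $L_k$ in $\{H_b=k\}$. On the three-manifold $L_k$ we have $\diff\alpha=a\,\diff\lambda$ for some smooth function $a$. By Lemma \ref{lem:sphere}, Proposition \ref{prop:rigid} applies with $n=2$ in action-angle coordinates around any regular torus. It shows that $a$ is locally constant on a dense open subset of $L_k$, and hence constant.

The form $\alpha-a\lambda$ is then closed on $L_k\cong\R\mathrm P^3$, hence exact. By \eqref{equators},
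$$0<\int_{\gamma_\pm}\alpha=2\pi a\,(r\pm1).$$
These two inequalities are incompatible for $r\leq1$. Thus $\Sigma_k$ is not stable.
\end{proof}

\end{document}
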